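\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\mirror}[1]{\overleftarrow{#1}}
\newcommand{\e}{\operatorname{e}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
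\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\be}{\mathbf{e}}

\begin{document}

\title{Reversible primes up to a small common factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mirror{a}$ be the integer obtained by reading the base $b$ digits of
$a$ backwards. The equation $\mirror{p}=q$ is conjectured to have infinitely
many solutions in primes. We prove that for every $\eta>0$ and every fixed
base $b\ge b_0(\eta)$, the equation
\[
\mirror{sp}=sq
\]
has infinitely many solutions in distinct primes $p,q$ and palindromes
$s\le\exp((\log p)^{\eta})$. In particular, $a$ and $\mirror{a}$ infinitely
often both have a prime factor of size $a^{1-o(1)}$. More generally, $p$ and
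$q$ may be replaced by products of primes whose number and relative sizes are
prescribed independently on the two sides. The proof rests on the
construction of a large set of integers for which the choice of a short
multiplier $s$ controls the exact location of the carries in the product.
\end{abstract}

\keywords{prime numbers, digital reversal, largest prime factor, parity
problem, carries}
\subjclass[2020]{11A63, 11N05, 11N25, 11P32}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Notations}

We fix $0<\eta\le 1/2$. The base $b$ is always large enough in terms of
$\eta$, and the length $n$ is large enough in terms of $b$ and $\eta$. We put
\[
\cL=\log b,\qquad N=b^{n-1}.
\]
Constants implied by $O$ and $\ll$ may depend on $\eta$. Any dependence on
$b$ is shown by a subscript, and $o(1)$ refers to $n\to\infty$ with $b$ fixed.

The letter $p$ is reserved for primes. The functions $\mu$, $\varphi$, $\tau$,
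$\omega$, $\Omega$ have their usual meaning, $P^+(a)$ is the largest prime
factor of $a$, and $c_q$ is the Ramanujan sum. A star restricts a sum to
reduced residues or to primitive characters. We write $\e(x)=e^{2\pi ix}$, and
$\|x\|$ for the distance from $x$ to $\Z$. For $f$ of finite support in $\Z$,
we set $\widehat f(\xi)=\sum_x f(x)\e(-x\xi)$. The sign $*$ between functions
denotes additive convolution, and $\|f\|_2$ is the norm for the counting
measure. If $A$ is a polynomial of degree less than $n$, then
\[
A^*(X)=X^{n-1}A(1/X).
\]

\section{Introduction}

\subsection{Motivation and set-up}

If $a=\sum_{j<n}a_jb^j$ with $0\le a_j<b$ and $a_{n-1}\ne0$, the reverse of
$a$ is $\mirror{a}=\sum_{j<n}a_jb^{n-1-j}$. Apart from congruences modulo
$b^2-1$, one expects no relation between the factorizations of $a$ and
$\mirror{a}$. The central conjecture of the subject is that there are
infinitely many \emph{reversible primes}, that is, primes whose reverse is
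prime.

Dartyge, Martin, Rivat, Shparlinski and Swaenepoel~\cite{DMRSS} began the
theoretical study of this question. In base $2$, they bounded the number of
reversible primes from above and found infinitely many $a$ with
$\Omega(a),\Omega(\mirror{a})\le 8$. Dartyge, Rivat and
Swaenepoel~\cite{DRS} then showed that in every base there are infinitely many
primes $p$ with $\Omega(\mirror{p})\le\Omega_b$, where $\Omega_2=228$ and
$\Omega_b\ll b^2$. Reversed primes have also been studied in arithmetic
progressions by Bhowmik and Suzuki~\cite{BS}, and in additive problems by Harm
and Johnston~\cite{HJ}. For the parallel questions on palindromes,
see~\cite{TP,JK}.

The almost primes of~\cite{DMRSS,DRS} are produced by sieves. Because of the
parity phenomenon, such arguments do not determine the number of large prime
factors of $a$ and of $\mirror{a}$ simultaneously. In particular, they do not
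produce pairs in which each member has just one large prime factor. In this
paper we produce such pairs in every sufficiently large fixed base.

\subsection{Main results}

\subsubsection{Primes}

The conjecture on reversible primes concerns the case $s=1$ of the equation
below.

\begin{theorem}\label{thm:primes}
Let $0<\eta\le1/2$. There exists $b_0(\eta)$ such that, for every base
$b\ge b_0(\eta)$, the following holds for infinitely many $n$. There is a
palindrome $s\le\exp(n^\eta)$, with digits $0$ and $1$, for which the equation
\[
\mirror{sp}=sq
\]
has at least $b^{(1-\eta)n}$ solutions in distinct $n$-digit primes $p,q$.
\end{theorem}

Here $s=\gcd(sp,\mirror{sp})$. Thus an integer and its reverse infinitely
often both become prime when a very small greatest common divisor is removed.
We obtain the optimal exponent $1$ for their largest prime factors.

\begin{cor}\label{cor:large}
For $b\ge b_0(\eta)$, there are infinitely many integers $a\neq\mirror{a}$
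such that
\[
\min\{P^+(a),P^+(\mirror{a})\}\ge a\exp\bigl(-(\log a)^\eta\bigr).
\]
\end{cor}

\subsubsection{Prescribed factorizations}

A \emph{type} is a tuple $\bu=(u_1,\ldots,u_r)$ of real numbers $u_i\ge\eta$
with sum $1$. We say that $x$ has type $\bu$ if $x=p_1\cdots p_r$ with
\[
\Bigl|\frac{\log p_i}{\log x}-u_i\Bigr|\le\eta^2\qquad(1\le i\le r).
\]
The next theorem says that every pair of types occurs.

\begin{theorem}\label{thm:types}
For $b\ge b_0(\eta)$, the following holds for infinitely many $n$. Given any
two types $\bu$ and $\bv$, there is a palindrome $s\le\exp(n^\eta)$, with
digits $0$ and $1$, for which the equation
\[
\mirror{sx}=sy
\]
has at least $b^{(1-\eta)n}$ solutions in distinct $n$-digit integers $x$ of
type $\bu$ and $y$ of type $\bv$.
\end{theorem}

At the opposite extreme from Corollary~\ref{cor:large}, we get many reversible
smooth numbers.

\begin{cor}\label{cor:smooth}
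Let $\varepsilon>0$ and let $b$ be large enough in terms of $\varepsilon$.
There are arbitrarily large $x$ such that
\[
|\{a\le x:\ P^+(a\mirror{a})\le a^{\varepsilon}\}|\ge x^{1-\varepsilon}.
\]
\end{cor}

We do not reach $s=1$, and the method does not cover small bases such as $2$
or $10$. The restriction to infinitely many $n$ serves only to avoid
exceptional zeros of Dirichlet $L$-functions: both theorems hold for all large
$n$ which are regular in the sense of Definition~\ref{def:regular}. The
zero-free half-plane announced in~\cite{OpenAI} makes every large $n$ regular,
but we do not use that result.

\subsection{Our approach}\label{sec:approach}

Reversal commutes with a multiplication in which no carry occurs, see for
instance~\cite{EMS}. More generally, let $S$ and $D$ be integer polynomials,
with $S$ palindromic, and suppose that the coefficients of $SD$ are digits.
Then the reverse of $S(b)D(b)$ is $S(b)D^*(b)$, \emph{even if the coefficients
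of $D$ are not digits}. For example, in base $10$, the identity
$(X+1)(3X^2-3X+7)=3X^3+4X+7$ gives
\[
\mirror{11\cdot277}=7403=11\cdot673,
\qquad\text{although}\qquad \mirror{277}=772.
\]
An integer $x$ has many representations $x=D(b)$, which differ by multiples
$(X-b)E$ of $X-b$, and different multipliers may select different ones. We
construct a large set of integers $x$ for which almost every $E$ in a rich
family is selected by some short multiplier. The single number $\mirror{x}$ is
then replaced by the many numbers $\mirror{sx}/s$, and the binary problem
acquires an additive averaging variable.

For consecutive integers, multipliers were used to create such freedom by
Heath-Brown~\cite{HB} and by Hildebrand~\cite{Hil}, who prescribed the sizes
of $P^+(a)$ and $P^+(a+1)$. Their arguments rely on the linearity of
$a\mapsto a+1$, for which we have to build a substitute.

We use the following parameters throughout:
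\begin{equation}\label{eq:param}
\begin{gathered}
m_0=\lceil 20/\eta\rceil,\qquad m=2m_0^2,\qquad K=\lfloor\cL^{1/2}\rfloor,
\qquad k=\bigl(2\cdot42^5(2m+1)\bigr)^K,\\
L=\Bigl\lfloor\frac{b}{10km}\Bigr\rfloor,\qquad
\lambda=\lfloor L^2e^{-K}\rfloor,\qquad \delta=\cL^{-1/8},\qquad R=N^\delta.
\end{gathered}
\end{equation}
Note that $b/L=e^{O(K)}$ and $b^2/\lambda=e^{O(K)}$.

\begin{defin}
A \emph{system} is a tuple $(\cT_1,\ldots,\cT_K)$ of arithmetic progressions
of integers, of difference $\lambda$, such that
\[
n/K-3\sqrt n\le\lambda|\cT_\kappa|\le n/K
\]
and all the blocks $\{t,\ldots,t+\lambda-1\}$, for $1\le\kappa\le K$ and
$t\in\cT_\kappa$, are disjoint and contained in $[2,n-3]$. Let $\cW$ be the
set of polynomials of degree $\lambda-1$ with coefficients in $\{0,1\}$ and
constant term $1$. To a system we attach the random polynomials
\[
E_\kappa=X^{t_\kappa}W_\kappa(X),\qquad E=E_1+\cdots+E_K,
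\]
where the $t_\kappa\in\cT_\kappa$ and $W_\kappa\in\cW$ are uniform and
independent. We denote by $\nu_\kappa$ the law of the integer
$(b-1/b)E_\kappa(b)$.
\end{defin}

The main new ingredient is the following lemma, proved in
Section~\ref{sec:carries}. Its essential feature is that $M$ does not depend
on $E$.

\begin{lemma}\label{lem:carry}
There exist a system and a polynomial $M\in\Z[X]$, with coefficients in
$[0,2m)$ and exponents in $[2,n-3]$, such that $E$ has the following property
with probability at least $1-n^{-3}$. There is a Laurent polynomial $S$ such
that
\begin{enumerate}
\item[(i)] $S(X)=S(1/X)$, and $S$ is a sum of $k$ distinct powers $X^j$ with
$j=O_b(n^{\eta/2})$;
\item[(ii)] the coefficients of $SE$ lie in $\{0,1\}$;
\item[(iii)] the coefficients of $S\cdot(M-mE)$ lie in $\{0,\ldots,m-1\}$.
\end{enumerate}
\end{lemma}

We shall take $x=A(b)+\lceil b/m\rceil M(b)$, where $A$ has small
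coefficients. By (iii), the carries in the product $S(b)x$ are given by $SE$.
It then remains to find primes among these $x$, after averaging over $E$.

Let $\psi_1(a)$ be the positive multiple of $\max(0,L-|a-L|)$ with
$\|\psi_1\|_2=1$. For $A=\sum_{j<n}a_jX^j\in\Z[X]$, put
\[
\psi(A)=\one_{a_0=a_{n-1}=1}\prod_{j=1}^{n-2}\psi_1(a_j).
\]
Given a multiple $x_0$ of $b$ in $[0,N/2]$, define
\begin{equation}\label{eq:w}
w(A(b)+x_0)=\psi(A)\quad\text{when }\psi(A)\ne0,
\end{equation}
and $w=0$ elsewhere. Then $\|w\|_2=1$, and $w$ is supported on integers
$x\equiv1\bmod b$ in $[N,2N]$.

For a type $\bu$ and $1\le i<r$, let $\cP_i$ be the set of primes in
$[N^{u_i},N^{u_i+\eta^3/2}]$. Let $\alpha(l)$ be the number of representations
$l=p_1\cdots p_{r-1}$ with $p_i\in\cP_i$, divided by
$\prod_{i<r}\sum_{p\in\cP_i}1/p$. When $r=1$, this means
$\alpha(l)=\one_{l=1}$. Thus
\begin{equation}\label{eq:alpha}
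\alpha(l)\ll1,\qquad \sum_l\frac{\alpha(l)}l=1,\qquad
\alpha(l)=0\ \text{ for } l>N^{1-\eta/2}.
\end{equation}
We put
\[
F(x)=F_{\bu}(x)=\one_{x\le3N}\sum_{\substack{lp=x\\ p>N^{\eta/3}}}
\alpha(l)\log p,
\qquad
\Lambda_0(x)=\frac{b^3-b}{\varphi(b^3-b)}\one_{\gcd(x,b^3-b)=1}.
\]
We have $F\ll\log N$, and every $x\in[N,2N]$ with $F(x)\ne0$ has type $\bu$.

\begin{lemma}\label{lem:smoothing}
Let $n$ be regular. For every system, every $x_0$ as above and every type,
\begin{gather}
\|\nu_1*(wF)\|_2\ll\cL^2,\label{eq:B1}\\
\|\nu_2*\cdots*\nu_K*(w(F-\Lambda_0))\|_2\le\exp(-\cL^{1/9}).\label{eq:B2}
\end{gather}
\end{lemma}

This is proved in Sections~\ref{sec:weight}--\ref{sec:smoothing} by combining
known techniques. The plan is that of Linnik~\cite{Lin} and
Gallagher~\cite{Gal75} for sums of two primes and boundedly many powers of
$2$. The weight $w$ is handled by Fourier estimates of the kind used by
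Maynard~\cite{May} in large bases, and the approximation of $F$ follows
Grimmelt and Ter\"av\"ainen~\cite{GT}. The theorems are deduced in
Section~\ref{sec:main}.

\section{Study of the carries}\label{sec:carries}

In this section we prove Lemma~\ref{lem:carry}. If $X^t$ occurs in $E$, then
for \emph{every} exponent $j$ of $S$ we need $m$ exponents $j'$ of $S$ such
that $X^{t+j-j'}$ occurs in $M$. There must be no other coincidence of this
multiplicity. We arrange this digit by digit in the base $5$ expansion of the
position $t$, in the spirit of the tensor power examples for arithmetic
projections in~\cite{KT}.

\subsection{A finite device}

Let $\ell=5^d$ satisfy $n^{\eta/2}\le\ell<5n^{\eta/2}$, and let
\[
\cC=\Bigl\{\sum_{j<d}\epsilon_j5^j:\ \epsilon_j\in\{0,1\}\Bigr\}.
\]
Let $\cV$ be the set of all maps $f:\{0,\ldots,4\}\to\{0,\ldots,41\}$. For
$t=\sum_{j<d}\tau_j5^j$ with $0\le\tau_j\le4$, put
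\[
f[t]=\sum_{j<d}f(\tau_j)5^j\in[0,11\ell).
\]

\begin{lemma}\label{lem:device}
For $\varpi\in\{6,7\}$, there is a permutation $\sigma_\varpi$ of $\cV$ such
that
\[
t+f[t]-(\sigma_\varpi f)[t]\in\varpi\,\cC\qquad(f\in\cV,\ 0\le t<\ell).
\]
Moreover, $6(\cC-\cC)\cap7(\cC-\cC)=\{0\}$.
\end{lemma}

\begin{proof}
Cut $\{0,\ldots,41\}$ into intervals of $\varpi$ consecutive integers. Let
$(\sigma_\varpi f)(\tau)$ be the element of the interval containing $f(\tau)$
which is congruent to $f(\tau)+\tau$ modulo $\varpi$. This defines a
permutation of $\cV$, and
$\tau+f(\tau)-(\sigma_\varpi f)(\tau)\in\{0,\varpi\}$. The first claim follows.

Suppose that $6\sum\epsilon_j5^j=7\sum\epsilon'_j5^j$ with
$\epsilon_j,\epsilon_j'\in\{-1,0,1\}$ not all zero. At the least $j$ with
$(\epsilon_j,\epsilon'_j)\neq(0,0)$ we get
$\epsilon_j\equiv2\epsilon'_j\bmod5$, which is impossible.
\end{proof}

Let $\cR=\cV\times\Z/(2m+1)\Z$, so that $k=(2|\cR|)^K$. For $1\le i\le m$,
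put $\varpi_i=6$ if $i$ is odd and $\varpi_i=7$ if $i$ is even. For
$r=(f,a)\in\cR$, put
\[
r[t]=f[t],\qquad r^{(i)}=(\sigma_{\varpi_i}f,\ a+i).
\]
Each map $r\mapsto r^{(i)}$ is a permutation of $\cR$ without fixed points.
By looking at second coordinates, we see that
\begin{equation}\label{eq:simple}
\text{the unordered pair }\{r,r^{(i)}\}\text{ determines }r\text{ and }i.
\end{equation}

\subsection{Construction of $M$ and $S$}

Put $H=\lambda\ell$. Let $\cZ_\kappa$ be the set of multiples of $H$ in
$[(\kappa-1)n/K+\sqrt n,\ \kappa n/K-\sqrt n]$. Since $H\ll_b n^{1/4}$, the
sets
\[
\cT_\kappa=\{z+\lambda t:\ z\in\cZ_\kappa,\ 0\le t<\ell\}
\]
form a system. Let $B=1000K$, and let $\rho_{\kappa,r}$, for
$1\le\kappa\le K$ and $r\in\cR$, be an enumeration of
$B,B^2,\ldots,B^{K|\cR|}$.

A \emph{label} is a triple $g=(\kappa,z,W)$ with $z\in\cZ_\kappa$ and
$W\in\cW$. For each label and each $r\in\cR$ we take an integer
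\begin{equation}\label{eq:theta}
\theta_{g,r}\in[\rho_{\kappa,r}H,\ (\rho_{\kappa,r}+1)H),
\end{equation}
to be chosen later. We define
\[
M_{g,r,i}=X^{z+\theta_{g,r}-\theta_{g,r^{(i)}}}\,W(X)
\sum_{c\in\cC}X^{\lambda\varpi_ic},\qquad
M_g=\sum_{r\in\cR}\sum_{i=1}^mM_{g,r,i},\qquad M=\sum_gM_g.
\]
Each $M_{g,r,i}$ is a sum of at most $\lambda2^d$ distinct powers of $X$. Its
exponents lie in an interval of length $2H$, and are equal to $z+O_b(H)$. In
particular, the exponents of $M$ lie in $[2,n-3]$.

A value of $E$ amounts to a choice, for each $\kappa$, of a label
$g_\kappa=(\kappa,z_\kappa,W_\kappa)$ and an integer $0\le t'_\kappa<\ell$,
with $E_\kappa=X^{z_\kappa+\lambda t'_\kappa}W_\kappa$. We call these $K$
labels \emph{selected}, and we put
\[
j_{\kappa,r}=\theta_{g_\kappa,r}+\lambda\, r[t'_\kappa],\qquad
Q_\kappa=\sum_{r\in\cR}\bigl(X^{j_{\kappa,r}}+X^{-j_{\kappa,r}}\bigr),\qquad
S=Q_1\cdots Q_K.
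\]
We have $0\le j_{\kappa,r}-\rho_{\kappa,r}H<12H$. If $(v_{\kappa,r})$ is a
nonzero integer vector with $\sum|v_{\kappa,r}|\le2K+4$, then
$\sum v_{\kappa,r}\rho_{\kappa,r}$ is a nonzero multiple of $B$. Hence
\begin{equation}\label{eq:sep}
\Bigl|\sum_{\kappa,r}v_{\kappa,r}j_{\kappa,r}\Bigr|
\ge\bigl(B-12(2K+4)\bigr)H>4H.
\end{equation}
The $k$ exponents of $S$ are therefore more than $4H$ apart, and (i) holds.
The $z_\kappa$ are at least $2\sqrt n$ apart, so (ii) holds as well.

\subsection{Contribution of the selected labels}

\begin{lemma}\label{lem:selected}
For every choice in~\eqref{eq:theta} and every value of $E$, the coefficients
of $S\sum_\kappa(M_{g_\kappa}-mE_\kappa)$ lie in $[0,m/2]$.
\end{lemma}

\begin{proof}
The term of index $\kappa$ has exponents $z_\kappa+O_b(H)$, so it suffices to
treat one $\kappa$. Write $j_r=j_{\kappa,r}$. By Lemma~\ref{lem:device}, there
are $c_{r,i}\in\cC$ such that
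\[
\lambda t'_\kappa+j_r-j_{r^{(i)}}
=\theta_{g_\kappa,r}-\theta_{g_\kappa,r^{(i)}}+\lambda\varpi_ic_{r,i}.
\]
With $\Gamma_{r,i}(Y)=\sum_{c\in\cC}Y^{\varpi_i(c-c_{r,i})}$, it follows that
\[
Q_\kappa M_{g_\kappa}=E_\kappa\sum_{\pm}\sum_{r',r\in\cR}\sum_{i=1}^m
X^{\pm j_{r'}+j_r-j_{r^{(i)}}}\,\Gamma_{r,i}(X^\lambda).
\]
We group the terms according to the vector
$v=\pm\be_{r'}+\be_r-\be_{r^{(i)}}$, where $(\be_r)$ is the standard basis of
$\Z^{\cR}$.

A cancellation occurs in $v$ only if the sign is $+$ and $r'=r^{(i)}$, or if
the sign is $-$ and $r'=r$. These cases give $v=\be_r$ and $v=-\be_{r^{(i)}}$.
Thus each vector $\pm\be_{r_0}$ arises exactly once for each $i$. The sum of
the $m$ corresponding polynomials $\Gamma_{r,i}$ has constant term $m$. By the
last part of Lemma~\ref{lem:device}, any other exponent occurs for only one
parity of $i$, so its coefficient is at most $m/2$. Together, these constant
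terms contribute exactly $mQ_\kappa E_\kappa$.

If there is no cancellation, then $v$ determines the sign and one of
$r,r^{(i)}$, and leaves at most two possibilities for the other.
By~\eqref{eq:simple}, such a $v$ arises at most twice, and $2\le m/2$.

We conclude that
\[
Q_\kappa\cdot(M_{g_\kappa}-mE_\kappa)=X^{z_\kappa+\lambda t'_\kappa}
\sum_vX^{\sum_rv_rj_r}\,W_\kappa(X)\Gamma_v(X^\lambda),
\]
where each $\Gamma_v$ has coefficients in $[0,m/2]$ and exponents in
$(-2\ell,2\ell)$. As $\deg W_\kappa<\lambda$, the product
$W_\kappa(X)\Gamma_v(X^\lambda)$ has coefficients in $[0,m/2]$ and exponents
in $(-2H,2H)$. After multiplication by the other factors of $S$, we have a sum
of translates of these products, indexed by distinct vectors
$(v_{\kappa',r})$ with $\sum|v_{\kappa',r}|\le K+2$. By~\eqref{eq:sep}, these
translates do not overlap.
\end{proof}

\subsection{Contribution of the other labels}

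\begin{lemma}\label{lem:others}
The integers~\eqref{eq:theta} can be chosen so that, for all but a proportion
$n^{-3}$ of the values of $E$, every coefficient of
$S\sum_{g\text{ not selected}}M_g$ is less than $m/2$.
\end{lemma}

\begin{proof}
Choose the $\theta_{g,r}$ uniformly and independently. Fix a value of $E$ and
an exponent $y$, and condition on the $\theta_{g,r}$ with $g$ selected. This
determines $S$.

Let $g$ be a label which is not selected. By~\eqref{eq:sep}, the coefficient
of $X^y$ in $SM_{g,r,i}$ is $0$ or $1$. Call $(g,r,i)$ \emph{active} if it is
$1$. This means that $\theta_{g,r}-\theta_{g,r^{(i)}}$ belongs to a certain
fixed set of at most $k\lambda2^d$ integers. It also requires $z=y+O_b(H)$, so
the active triples belong to a fixed list of size $O_b(1)$.

View $(g,r,i)$ as an edge joining the vertices $(g,r)$ and $(g,r^{(i)})$.
By~\eqref{eq:simple}, the resulting graph is simple. A simple graph whose
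spanning forests have $u$ edges has at most $u^2$ edges. Hence, if at least
$m/2=m_0^2$ edges are active, then some forest of $m_0$ edges is active.

For a given forest, reveal the variables $\theta_{g,r}$ one at a time, moving
away from a root in each component. Each new edge is active with conditional
probability at most $k\lambda2^d/H\le k\ell^{-1/2}$. The probability that
$m/2$ edges are active is therefore
\[
\ll_b\ell^{-m_0/2}\le n^{-\eta m_0/4}\le n^{-5}.
\]
Only $0\le y<n$ matter. So the expected proportion of bad values of $E$ is
$O_b(n^{-4})$, and the lemma follows.
\end{proof}

Lemmas~\ref{lem:selected} and~\ref{lem:others} give (iii). For any $E$
satisfying (ii) and (iii), the coefficients of $SM$ are less than $2m$, and
hence so are those of $M$. This proves Lemma~\ref{lem:carry}.

\section{Study of $w$ and $\nu_\kappa$}\label{sec:weight}

In Sections~\ref{sec:weight}--\ref{sec:smoothing}, the system and $x_0$ are
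arbitrary. For a given $\kappa$, let $h$ be the difference of two independent
variables of law $\nu_\kappa$. For real $f$ we have
\begin{equation}\label{eq:expand}
\|\nu_\kappa*(wf)\|_2^2=\EE\sum_xw_h(x)f(x)f(x+h),
\qquad w_h(x)=w(x)w(x+h).
\end{equation}
The integer $h$ is a multiple of $b^3-b$, and $|h|\le b^n$. We can write
$h=U(b)$, where $U=\sum_{j=1}^{n-2}U_jX^j$ has $O(\lambda)$ nonzero
coefficients and $|U_j|\le2$. Evaluation at $b$ is injective on polynomials
with coefficients in $[-1,2L+1]$. Therefore, on the support of $w$,
\begin{equation}\label{eq:product}
w_h(A(b)+x_0)=\psi(A)\psi(A+U).
\end{equation}

\subsection{Elementary bounds}

We have $\psi_1\ll L^{-1/2}$ and $\psi_1(a+1)-\psi_1(a)\ll L^{-3/2}$. Hence
\[
\sum_a\psi_1(a)\psi_1(a+i)
=1-\tfrac12\|\psi_1-\psi_1(\cdot+i)\|_2^2=1-O(L^{-2})\qquad(|i|\le2).
\]
Taking products, we see that if $U=\sum_{j=1}^{n-2}U_jX^j$ has at most $J$
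nonzero coefficients, all in $[-2,2]$, then
\begin{equation}\label{eq:shift}
\|\psi-\psi(\cdot+U)\|_2^2\ll J/L^2.
\end{equation}
In particular, $\rho(h):=\sum_xw_h(x)$ satisfies
\begin{equation}\label{eq:rho}
1-O(e^{-K})\le\rho(h)\le1.
\end{equation}

By partial summation, there is an absolute constant $C$ such that the Fourier
transforms of $\psi_1/(C\sqrt L)$ and of $\psi_1\psi_1(\cdot+i)$, for
$|i|\le2$, are bounded by
\[
\Psi(\xi)=\min\Bigl(1,\frac{C}{L\|\xi\|}\Bigr).
\]
Let $\Psi_a$ be the maximum of $\Psi$ on $[a/b,(a+1)/b]$. Then
$\Psi(b^j\xi)\le\Psi_a$, where $a$ is the $(j+1)$-th digit of $\xi$ after the
point, and
\begin{equation}\label{eq:Psi}
\sum_{0\le a<b}\Psi_a\ll b\cL/L=e^{O(K)}.
\end{equation}
The digits of $\xi$ are independent for the Lebesgue measure, so
\begin{equation}\label{eq:L1}
\int_0^1|\widehat w(\xi)|\,d\xi
=\int_0^1\prod_{j=1}^{n-2}|\widehat{\psi_1}(b^j\xi)|\,d\xi
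\le N^{-1/2}e^{O(Kn)}.
\end{equation}

\subsection{Distribution in arithmetic progressions}

Put
\[
\cE_h(q)=\max_a\Bigl|\sum_{x\equiv a\bmod q}w_h(x)-\frac{\rho(h)}q\Bigr|.
\]
As in~\cite{DMRSS,May}, we combine a mean value over Farey fractions with a
pointwise bound.

\begin{lemma}\label{lem:AP}
For any fixed $C_1,C_2>0$, we have, uniformly in $h$,
\[
\sum_{\substack{q\le N^{1/3}\\ \gcd(q,b)=1}}\tau(q)^{C_1}\cE_h(q)
=o(n^{-C_2}).
\]
\end{lemma}

\begin{proof}
Let $2\le Q\le N^{1/3}$, and let $J$ be minimal with $b^J\ge Q^2$, so that
$J\le n-2$. Let $\cF$ be the set of nonzero fractions modulo $1$ whose
denominator is at most $Q$ and coprime to $b$. Multiplication by $b$ permutes
$\cF$, and an element of $\cF$ is determined by its first $J$ digits.
By~\eqref{eq:product} and~\eqref{eq:Psi},
\[
\sum_{\xi\in\cF}|\widehat{w_h}(\xi)|
\le\sum_{\xi\in\cF}\prod_{j=1}^J\Psi(b^j\xi)\le b^{J/10}\ll_bQ^{1/5}.
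\]
For $\xi\in\cF$, any $J$ consecutive indices $j_0\le j<j_0+J$ include one with
$\|b^j\xi\|\ge1/(2b)$. Otherwise we would have
$\|b^{j_0+J}\xi\|=b^J\|b^{j_0}\xi\|\ge Q$. At such an index, the corresponding
factor of $|\widehat{w_h}(\xi)|$ is at most $1-\gamma$, where
$\gamma=\gamma(b)>0$. Hence
$\widehat{w_h}(\xi)\ll_b\exp(-\gamma' n/\log Q)$ with $\gamma'=\gamma'(b)>0$.

We use this pointwise bound when $\log Q\le\frac12\sqrt{\gamma'n}$, and the
mean value otherwise. In both cases,
\[
\sum_{\xi\in\cF}|\widehat{w_h}(\xi)|\ll_bQ^{1/4}\exp(-\gamma''\sqrt n)
\]
with $\gamma''=\gamma''(b)>0$. Finally,
\[
\cE_h(q)\le\frac1q\sum_{\substack{q'\mid q\\q'>1}}\
\sideset{}{^*}\sum_{a\bmod q'}\Bigl|\widehat{w_h}\Bigl(\frac a{q'}\Bigr)\Bigr|,
\qquad
\sum_{\substack{q\le N\\ q'\mid q}}\frac{\tau(q)^{C_1}}q
\ll_{b,C_1}\frac{n^{2^{C_1}}}{\sqrt{q'}},
\]
and we sum over dyadic ranges of $q'$.
\end{proof}

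\subsection{Large values of $\widehat{\nu_\kappa}$}

Averaging over $W\in\cW$ and using $|\cos\pi x|\le\exp(-\|x\|^2)$, we find
\begin{equation}\label{eq:nuhat}
|\widehat{\nu_\kappa}(\xi)|\le\frac1{|\cT_\kappa|}\sum_{t\in\cT_\kappa}
\exp\Bigl(-\sum_{j=t}^{t+\lambda-3}\|b^j(b^2-1)\xi\|^2\Bigr).
\end{equation}

\begin{lemma}\label{lem:Theta}
The set
$\Theta=\{\xi\in[0,1):\ \prod_{\kappa=3}^K|\widehat{\nu_\kappa}(\xi)|
\ge e^{-\sqrt K}\}$
has measure at most $N^{-1+O(\cL^{-1/4})}$.
\end{lemma}

\begin{proof}
Let $\xi\in\Theta$ and $\xi'=(b^2-1)\xi\bmod1$. Let $\epsilon_\kappa$ be the
proportion of $t\in\cT_\kappa$ for which the inner sum in~\eqref{eq:nuhat}
exceeds $1$. Then $|\widehat{\nu_\kappa}(\xi)|\le e^{-\epsilon_\kappa/2}$, so
$\sum_{\kappa\ge3}\epsilon_\kappa\le2\sqrt K$. The inner sum is thus at most
$1$ for at least
\[
(K-2-2\sqrt K)(n/K-3\sqrt n)/\lambda
\]
blocks. Each of them contains at least $\lambda-2-\lambda/K$ indices $j$ with
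$\|b^j\xi'\|\le\sqrt{K/\lambda}$. This gives at least $(1-3/\sqrt K)n$ such
indices in $[0,n)$.

For each of these indices, the $(j+1)$-th digit of $\xi'$ lies in a fixed set
of at most $2b\sqrt{K/\lambda}+2=e^{O(K)}$ values. The map $\xi\mapsto\xi'$
preserves the measure, so the measure of $\Theta$ is at most
$2^nb^{3n/\sqrt K}e^{O(Kn)}b^{-n}$.
\end{proof}

\section{Average order of some arithmetic functions}

\subsection{Prime divisors of $h$}

For $h\ne0$, put $\Sigma(h)=1+\sum_{p\mid h}(\log p)/p$. By splitting the
primes at $\exp(\Sigma(h))$, we see that
\begin{equation}\label{eq:Sigma}
\prod_{p\mid h}\Bigl(1-\frac1p\Bigr)^{-1}\ll\Sigma(h).
\end{equation}
The next estimate is a variant of an argument of Romanoff~\cite{Rom}.

\begin{lemma}\label{lem:romanoff}
We have $\PP(h=0)\log N\le1/b$ and $\EE\,\one_{h\ne0}\Sigma(h)^2\ll\cL^2$.
\end{lemma}

\begin{proof}
The integer $b^tW(b)$ determines $t$ and $W$. Thus
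$\PP(h=0)=2^{2-\lambda}/|\cT_\kappa|$, which gives the first claim.

Write $h=(b^2-1)b^{t-1}W(b)-h'$, and condition on $W$ and $h'$. The primes
$p\le b^{20}$ contribute $O(\cL)$ to $\Sigma(h)$. The primes $p>n$ contribute
at most $(\log|h|)/n\le\cL$.

Call a prime $p\in(b^{20},n]$ special if it divides $W(b)$, or divides
$b^{\lambda j}-1$ for some $1\le j\le p^{1/4}$. The sum of $\log p$ over the
special primes in $(y,2y]$ is $\ll\lambda\cL\sqrt y\ll b^3\sqrt y$. So the
special primes contribute $O(1)$.

For any other $p\in(b^{20},n]$, we have
$\PP(p\mid h)\le p^{-1/4}+1/|\cT_\kappa|\le2p^{-1/4}$. By Minkowski's
inequality, the contribution of these primes has $L^2$ norm
$\ll\sum_pp^{-9/8}\log p\ll1$.
\end{proof}

\subsection{A sieve majorant}

Fix a smooth function $G:\R\to[0,1]$, equal to $1$ on $[-1,1]$ and supported
in $[-2,2]$. Write
\begin{equation}\label{eq:G}
G(v)=\int_\R\widetilde G(t)e^{-(1+it)v}\,dt,
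\end{equation}
where $\widetilde G$ decays faster than any power. For $T\ge1$, put
\[
\cH_T(x)=(\log R)\prod_{\substack{p\mid x\\p\le R^2}}
\min\Bigl(2,\frac{T\log p}{\log R}\Bigr),\qquad
\cH(x)=\int_\R|\widetilde G(t)|\,\cH_{1+|t|}(x)\,dt.
\]
This is essentially the majorant of~\cite[Theorem~1.2]{GT}.

\begin{lemma}\label{lem:majorant}
For every $\kappa$, we have $\|\nu_\kappa*(w\cH)\|_2\ll\cL$.
\end{lemma}

\begin{proof}
By Minkowski's inequality, it is enough to show that
$\|\nu_\kappa*(w\cH_T)\|_2^2\ll T^{O(1)}\cL^2$ uniformly in $T\ge1$.

Let $z=R^{1/T}$, and let $\cD$ be the set of squarefree $d\le N^{1/20}$,
coprime to $b$, with all prime factors in $[z,R^2]$. Suppose that $w(x)\ne0$.
As $R^2\le N^{1/100}$, the product of the primes $p\mid x$ in $[z,R^2]$ is a
product of at most $30$ elements of $\cD$. Let $\cP$ be a random set
containing each prime $p<z$ independently with probability $1-\log p/\log z$.
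Then
\[
\cH_T(x)\le(\log R)\ \PP(p\nmid x\text{ for all }p\in\cP)
\sum_{d\in\cD,\ d\mid x}2^{30\,\omega(d)}.
\]
We use the same bound for $x+h$, with an independent copy $\cP'$ of $\cP$ and
a divisor $d'$.

Let $h\ne0$, and fix $d,d',\cP,\cP'$. We sift the weights $w_h(x)$, restricted
to $d\mid x$ and $d'\mid x+h$, by the primes $p<z$ not dividing $h$. These
primes are odd and coprime to $bdd'$, and at most two classes are removed for
each of them. Selberg's upper bound sieve~\cite[Theorem~4.1]{HR} shows that
the sifted sum is
\[
\ll\frac1{[d,d']}\prod_{\substack{p<z\\p\nmid h}}
\Bigl(1-\frac{\one_{p\in\cP}+\one_{p\in\cP'}}p\Bigr)
+\sum_{\substack{l\le z^2\\\gcd(l,b)=1}}6^{\omega(l)}\cE_h(l[d,d']).
\]
By Lemma~\ref{lem:AP}, the remainders contribute $o(1)$ in total, uniformly in
$T$. By Mertens' estimates and~\eqref{eq:Sigma}, the expectation of the
product is $\ll\Sigma(h)^2/(\log z)^2$. Moreover,
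\[
\sum_{d,d'\in\cD}\frac{2^{30(\omega(d)+\omega(d'))}}{[d,d']}
\le\prod_{z\le p\le R^2}\Bigl(1+\frac{2^{61}}p\Bigr)\ll T^{O(1)}.
\]
The last two bounds remain true when $1<z<2$. We obtain
\[
\sum_xw_h(x)\cH_T(x)\cH_T(x+h)\ll T^{O(1)}\Sigma(h)^2\qquad(h\neq0).
\]
For $h=0$, we ignore $\cP'$ and sift by the primes of $\cP$ not dividing $2b$.
The same argument gives the bound $T^{O(1)}\cL\log R$. We conclude
by~\eqref{eq:expand} and Lemma~\ref{lem:romanoff}.
\end{proof}

\subsection{Truncated Ramanujan expansions}

For $d\ge1$, put
\[
\Lambda_{R,d}(x)=\frac d{\varphi(d)}\sum_{\gcd(l,d)=1}
\frac{\mu(l)c_l(x)}{\varphi(l)}\,G\Bigl(\frac{\log dl}{\log R}\Bigr),
\qquad \Lambda_R=\Lambda_{R,1}.
\]

\begin{lemma}\label{lem:pointwise}
If $d\le R^2$ and $\gcd(x,d)=1$, then $\Lambda_{R,d}(x)\ll\cH(x)$.
\end{lemma}

\begin{proof}
We may restrict $l$ to products of primes at most $R^2$. With
$\zeta=(1+it)/\log R$, formula~\eqref{eq:G} gives
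\[
\Lambda_{R,d}(x)=\frac d{\varphi(d)}\int_\R\widetilde G(t)\,d^{-\zeta}
\prod_{\substack{p\le R^2\\p\nmid d}}
\Bigl(1-\frac{c_p(x)p^{-\zeta}}{p-1}\Bigr)dt.
\]
If $p\mid x$, the factor has modulus $|1-p^{-\zeta}|\le\min(2,|\zeta|\log p)$.
Otherwise its modulus is at most $p/(p-1)$. It remains to use
$\prod_{p\le R^2}p/(p-1)\ll\log R$.
\end{proof}

\begin{lemma}\label{lem:principal}
For every $\kappa$, we have
$\|\nu_\kappa*(w(\Lambda_R-\Lambda_0))\|_2^2\ll\cL^4e^{-K}$.
\end{lemma}

\begin{proof}
We have $\Lambda_0=\sum_{l\mid b^3-b}\mu(l)c_l/\varphi(l)$. If
$x\equiv1\bmod b$, then $c_l(x)=\mu(l)$ for $l\mid b$. For such $x$, it
follows that
\[
\Lambda_R(x)-\Lambda_0(x)=\sum_q\gamma_qc_q(x),\qquad
|\gamma_q|\le\frac b{\varphi(b)}\frac{\mu^2(q)}{\varphi(q)}
\ll\cL\frac{\mu^2(q)}{\varphi(q)},
\]
where $\gamma_q=0$ unless $q\le R^2$, $\gcd(q,b)=1$ and $q\nmid b^2-1$.

Since $c_q(x)=\sum_{d\mid\gcd(q,x)}d\,\mu(q/d)$, this function is a sum over
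the divisors $d\le R^2$ of $x$, with coefficients $O_b(n^2)$. By
Lemma~\ref{lem:AP}, we may evaluate~\eqref{eq:expand} as if $w_h$ were
equidistributed, with an error $o(1)$. The mean value of $c_q(x)c_{q'}(x+h)$
is $\one_{q=q'}c_q(h)$. So the quantity to be estimated is
\[
\EE\,\rho(h)\sum_q\gamma_q^2c_q(h)+o(1).
\]

For $h\ne0$, Euler products and~\eqref{eq:Sigma} give
\[
\sum_q\frac{\mu^2(q)|c_q(h)|}{\varphi(q)^2}(1+\log q)\ll\Sigma(h)^2.
\]
For $h=0$, we have $\sum_q\gamma_q^2c_q(0)\ll\cL^2\log N$.
By~\eqref{eq:rho} and Lemma~\ref{lem:romanoff}, we may therefore replace
$\rho(h)$ by $1$, and discard the terms with $\log q>e^K$, at a cost
$O(\cL^4e^{-K})$.

Let $\gcd(q,b)=1$ and $q'=q/\gcd(q,b^2-1)>1$. Multiplication by $b$ permutes
the reduced residues modulo $q$. Hence~\eqref{eq:nuhat} and H\"older's
inequality yield
\begin{align*}
\EE\,c_q(h)=\sideset{}{^*}\sum_{a\bmod q}
\Bigl|\widehat{\nu_\kappa}\Bigl(\frac aq\Bigr)\Bigr|^2
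&\le\sideset{}{^*}\sum_{a\bmod q}
\exp\Bigl(-\lambda\Bigl\|\frac{(b^2-1)a}q\Bigr\|^2\Bigr)\\
&\le\frac q{q'}\sum_{0<a<q'}e^{-\lambda\|a/q'\|^2}\ll\frac q{\sqrt\lambda}.
\end{align*}
The remaining terms thus contribute $O(\cL^2e^K\lambda^{-1/2})$, which is
$O(e^{-K})$.
\end{proof}

\section{Preliminary study of $F$}

We recall Gallagher's prime number theorem~\cite[Theorem~7]{Gal70}, in the
form given in~\cite[Lemmas~4.1 and~4.3]{MV}. There are absolute constants
$\beta_1,\beta_2,\beta_3>0$ with the following properties. The $L$-functions
of the primitive characters of modulus at most $P$ have together at most one
real zero $\widetilde\beta\ge1-\beta_1/\log P$. It is called exceptional, and
we denote its character by $\widetilde\chi$. If
$\exp(\sqrt{\log x})\le P\le x^{\beta_2}$ and $x/P\le y\le x$, then
\begin{multline}\label{eq:gallagher}
\sum_{d\le P}\ \sideset{}{^*}\sum_{\chi\bmod d}
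\Bigl|\sum_{x-y<p\le x}\chi(p)\log p
-\sum_{x-y<j\le x}\bigl(\one_{d=1}
-\one_{\chi=\widetilde\chi}\,j^{\widetilde\beta-1}\bigr)\Bigr|\\
\ll y\exp\Bigl(-\beta_3\frac{\log x}{\log P}\Bigr).
\end{multline}

\begin{defin}\label{def:regular}
We call $n$ \emph{regular} if, for $P=R^2=b^{2\delta(n-1)}$, either there is
no exceptional zero or $1-\widetilde\beta\ge\beta_1/(2\log P)$.
\end{defin}

There are infinitely many regular $n$, by an argument of Maier~\cite{Maier}.
Indeed, suppose that $n$ is not regular, and let $\widetilde\beta$ be its
exceptional zero. Take the largest $n'\ge n$ for which $\widetilde\beta$ is
still exceptional. Since $\log P$ at most doubles from $n'$ to $n'+1$, the
length $n'$ is regular.

The following decomposition, and its proof, are adapted from Grimmelt and
Ter\"av\"ainen~\cite{GT}, who build on Green~\cite{Green}.

\begin{lemma}\label{lem:model}
Let $n$ be regular. We can write $F=F^\sharp+F^\flat$, with both functions of
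finite support, so that
\begin{equation}\label{eq:flat}
\sup_\xi|\widehat{F^\flat}(\xi)|\ll NR^{-1/3}.
\end{equation}
Moreover, for some $\gamma=\gamma(\eta)>0$, we have on $[N,2N]$
\begin{equation}\label{eq:sharp}
F^\sharp-\Lambda_R\ll e^{-\gamma/\delta}\,\cH,\qquad
F+|F^\flat|\ll\delta^{-1}\cH.
\end{equation}
\end{lemma}

\begin{proof}
Let $Y=\lceil2N/R^2\rceil$, and put
\[
F^\sharp=F*\cK,\qquad
\cK(y)=\frac{\one_{0\le y<Y}}Y\sum_{q\ge1}
G\Bigl(\frac{\log q}{\log R}\Bigr)c_q(y).
\]
The transform $\widehat\cK(\xi)$ is a sum of geometric series, one for each
reduced fraction $a/q$ with $q\le R^2$. These fractions are $R^{-4}$-spaced,
so all but the nearest to $\xi$ contribute $O(R^8/Y)=O(1/R)$ in total. Hence
$\widehat\cK\ll1$. If $\|\xi-a/q\|\le R/N$ for some $q\le R$, then
$\widehat\cK(\xi)=1+O(1/R)$, and~\eqref{eq:flat} follows at $\xi$ from
$\widehat F\ll N\log N$.

For any other $\xi$, Dirichlet's theorem gives a reduced fraction with
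$R<q\le N/R$ and $\|\xi-a/q\|\le q^{-2}$. We then have
\[
\widehat F(\xi)\ll\bigl(Nq^{-1/2}+(Nq)^{1/2}+N^{1-\eta/6}\bigr)(\log N)^3.
\]
If $r=1$, this follows from Vinogradov's bound~\cite[Theorem~13.6]{IK}. If
$r\ge2$, it is the bound for bilinear sums~\cite[Lemma~13.8]{IK}, since both
$l$ and $p$ exceed $N^{\eta/3}$. This proves~\eqref{eq:flat}.

For $\gcd(y,q)=1$, we have the identity
\[
c_q(x-y)=\sum_{\substack{dl=q\\\gcd(d,l)=1}}\frac d{\varphi(d)}
\frac{\mu(l)c_l(x)}{\varphi(l)}\sideset{}{^*}\sum_{\chi\bmod d}
\overline\chi(x)\chi(y).
\]
Both sides are multiplicative in $q$, and at prime powers the identity follows
from orthogonality. Integers in the support of $F$ have no prime factor at
most $R^2$. Hence
\[
F^\sharp(x)=\sum_{d\le R^2}\ \sideset{}{^*}\sum_{\chi\bmod d}
\overline\chi(x)\Lambda_{R,d}(x)\cM_\chi(x),
\]
where, for $x\in[N,2N]$,
\[
\cM_\chi(x)=\frac1Y\sum_{x-Y<y\le x}F(y)\chi(y)
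=\sum_l\frac{\alpha(l)\chi(l)}l\cdot\frac lY
\sum_{(x-Y)/l<p\le x/l}\chi(p)\log p.
\]
By~\eqref{eq:alpha}, we have $x/l\ge N^{\eta/2}$, so the condition
$p>N^{\eta/3}$ is automatic. We apply~\eqref{eq:gallagher} with $P=R^2$ to
each inner sum. As $n$ is regular, the exceptional term satisfies
$j^{\widetilde\beta-1}\ll\exp(-\beta_1\eta/(8\delta))$. We get
\[
\sum_{d\le R^2}\ \sideset{}{^*}\sum_{\chi\bmod d}
|\cM_\chi(x)-\one_{d=1}|\ll e^{-\gamma/\delta}.
\]
Lemma~\ref{lem:pointwise} now gives the first bound in~\eqref{eq:sharp}, and
also $F^\sharp\ll\cH$. On the support of $F$ we have
$\cH\ge\log R=\delta\log N$, and the second bound follows.
\end{proof}

\section{Proof of Lemma~\ref{lem:smoothing}}\label{sec:smoothing}

By~\eqref{eq:sharp} and Lemma~\ref{lem:majorant}, we have for every $\kappa$
\begin{equation}\label{eq:upper}
\|\nu_\kappa*(wF)\|_2+\|\nu_\kappa*(wF^\flat)\|_2\ll\cL/\delta\le\cL^2.
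\end{equation}
This proves~\eqref{eq:B1}. Now put $\nu=\nu_2*\cdots*\nu_K$ and write
\[
F-\Lambda_0=F^\flat+(F^\sharp-\Lambda_R)+(\Lambda_R-\Lambda_0).
\]
Convolution with a probability measure does not increase the norm. Hence
\eqref{eq:sharp} and Lemmas~\ref{lem:majorant} and~\ref{lem:principal} give
\[
\|\nu*(w(F^\sharp-\Lambda_0))\|_2\ll\cL e^{-\gamma/\delta}+\cL^2e^{-K/2}.
\]

For $F^\flat$, we use Parseval's identity and split the integral according to
the set $\Theta$ of Lemma~\ref{lem:Theta}:
\[
\|\nu*(wF^\flat)\|_2^2\le e^{-2\sqrt K}\|\nu_2*(wF^\flat)\|_2^2
+\int_\Theta|\widehat{wF^\flat}(\xi)|^2\,d\xi.
\]
The first term is $O(\cL^4e^{-2\sqrt K})$ by~\eqref{eq:upper}.
By~\eqref{eq:L1} and~\eqref{eq:flat}, we have
\[
|\widehat{wF^\flat}(\xi)|\le
\sup|\widehat{F^\flat}|\int_0^1|\widehat w|
\ll N^{1/2+O(\cL^{-1/2})}R^{-1/3}.
\]
So the integral over $\Theta$ is $\ll N^{O(\cL^{-1/4})-2\delta/3}$. This is
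$o(1)$, because $\delta=\cL^{-1/8}$. Collecting the estimates, we
obtain~\eqref{eq:B2}. \qed

\section{Proofs of main results}\label{sec:main}

\subsection{Proof of Theorem~\ref{thm:types}}

Let $n$ be regular. Take the system and the polynomial $M$ of
Lemma~\ref{lem:carry}, and call $E$ \emph{good} if it has the property stated
there. Put
\[
b'=\lceil b/m\rceil,\qquad x_0=b'M(b),\qquad y_0=b'M^*(b).
\]
Both $x_0$ and $y_0$ are multiples of $b$ in $[0,8b^{n-2}]\subset[0,N/2]$.

\begin{lemma}\label{lem:identity}
Let $E$ be good. There is a palindrome $s\le\exp(n^\eta)$, with digits $0$ and
$1$, such that for every $A$ with $\psi(A)\neq0$ we have $\mirror{sx}=sy$,
where
\[
x=A(b)+x_0,\qquad y=\bigl(A+(X-X^{-1})E\bigr)^*(b)+y_0.
\]
\end{lemma}

\begin{proof}
Let $S$ be as in Lemma~\ref{lem:carry}, let $\Delta$ be its largest exponent,
and put $s=b^\Delta S(b)$. By (i), this is a palindrome of the required form.
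The polynomial
\[
D=A+b'M+(X-b)E
\]
has degree $n-1$, and its constant and leading coefficients are $1$. Clearly
$D(b)=x$. Since $X-b$ and $X-X^{-1}$ agree at $X=1/b$, we also have
$D^*(b)=y$. Now
\[
SD=SA+b'S\cdot(M-mE)+(mb'-b+X)SE,
\]
and $0\le mb'-b<m$. By (i)--(iii), the coefficients of $SD$ are nonnegative
and at most
\[
2kL+b'(m-1)+m\le\frac b{5m}+b-\frac bm+2m<b.
\]
They are therefore the digits of $sx=b^\Delta S(b)D(b)$, and
\[
\mirror{sx}=b^{\Delta+n-1}S(1/b)D(1/b)=sD^*(b)=sy. \qedhere
\]
\end{proof}

On the group of integer polynomials of degree less than $n$, define
\begin{gather*}
f_1(A)=\psi(A)F_{\bu}(A(b)+x_0),\qquad f_2(A)=\psi(A)F_{\bv}(A^*(b)+y_0),\\
f_0(A)=\psi(A)\Lambda_0(A(b)+x_0)=\psi(A)\Lambda_0(A^*(b)+y_0).
\end{gather*}
The two expressions for $f_0$ agree. Indeed, when $\psi(A)\ne0$, both
arguments are $1$ modulo $b$, and
\[
A^*(b)+y_0\equiv b^{n-1}(A(b)+x_0)\pmod{b^2-1}.
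\]
Consider the commuting contractions
\[
(\sT_\kappa f)(A)=\EE\,f\bigl(A+(X-X^{-1})E_\kappa\bigr),\qquad
\sT=\sT_1\cdots\sT_K.
\]
They are convolution operators. So, if $\dagger$ denotes the adjoint, we have
$\|\sT^\dagger f\|_2=\|\sT f\|_2$, and likewise for $\sT_1$.

As in~\eqref{eq:product}, the map $A\mapsto A(b)+x_0$ is injective on the
polynomials involved. Lemma~\ref{lem:smoothing} therefore gives
\begin{equation}\label{eq:transfer}
\|\sT_1f_i\|_2\ll\cL^2,\qquad
\|\sT_2\cdots\sT_K(f_i-f_0)\|_2\le\exp(-\cL^{1/9})
\end{equation}
for $i=1$. The map $A\mapsto A^*$ preserves $\psi$. It sends
$(X-X^{-1})X^tW$ to $-(X-X^{-1})X^{n-\lambda-t}\widetilde W$, where
$W\mapsto\widetilde W=X^{\lambda-1}W(1/X)$ permutes $\cW$. The progressions
$n-\lambda-\cT_\kappa$ again form a system, and the sign does not affect the
norms. Hence~\eqref{eq:transfer} also holds for $i=2$.

We now write
\[
\langle f_1,\sT f_2\rangle=\langle f_0,\sT f_0\rangle
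+\langle\sT^\dagger(f_1-f_0),f_0\rangle
+\langle\sT_1^\dagger f_1,\sT_2\cdots\sT_K(f_2-f_0)\rangle.
\]
Since $\Lambda_0\ll\cL$, the last two terms are $O(\cL^2\exp(-\cL^{1/9}))$.
Each $(b-1/b)E(b)$ is a multiple of $b^3-b$, so~\eqref{eq:shift} gives
\[
\|\sT f_0-f_0\|_2\ll\cL(Ke^{-K})^{1/2}.
\]
Also, by Lemma~\ref{lem:AP} with $h=0$ and $q=b^2-1$,
\[
\|f_0\|_2\ge\langle f_0,\psi\rangle=\sum_xw(x)^2\Lambda_0(x)
=\frac b{\varphi(b)}+o(1).
\]
For large $b$, it follows that
\[
\EE\sum_Af_1(A)f_2\bigl(A+(X-X^{-1})E\bigr)
=\langle f_1,\sT f_2\rangle\ge\frac34.
\]

The values of $E$ which are not good contribute at most
$n^{-3}\|f_1\|_2\|f_2\|_2\ll n^{-3}(\log N)^2$, which is $o(1)$. So there is a
good $E$ for which the sum over $A$ is at least $1/2$. We fix it, and take the
palindrome $s$ of Lemma~\ref{lem:identity}.

Each term of the sum is $\ll(C/L)^{n-2}(\log N)^2$, with $C$ absolute. As
$L=be^{-O(K)}$, there are at least $b^{(1-\eta/2)n}$ nonzero terms. Each of
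them gives a different solution of $\mirror{sx}=sy$, with $x,y\in[N,2N]$ of
types $\bu$ and $\bv$. If $x=y$, then $sx$ is a palindrome with at most
$n+n^\eta$ digits, and there are only $b^{n/2+o(n)}$ of these. At least
$b^{(1-\eta)n}$ solutions remain. Since there are infinitely many regular $n$,
the proof is complete. \qed

\subsection{Proofs of Theorem~\ref{thm:primes} and of the corollaries}

Theorem~\ref{thm:primes} is the case $\bu=\bv=(1)$ of
Theorem~\ref{thm:types}.

For Corollary~\ref{cor:large}, take $a=sp$. Then
$\min(p,q)\ge a/(bs)$, and $bs\le\exp((\log a)^\eta)$ for large $n$, because
$\log a\ge(n-1)\log b$.

For Corollary~\ref{cor:smooth}, choose an integer
$r\ge\max(2,2/\varepsilon)$. Apply Theorem~\ref{thm:types} with $\eta=1/r$ and
$\bu=\bv=(1/r,\ldots,1/r)$. It gives at least $b^{(1-\eta)n}$ integers
$a\le sb^n$ with $P^+(a\mirror{a})\le b^{(\eta+\eta^2)n}\le a^\varepsilon$,
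and $b^{(1-\eta)n}\ge(sb^n)^{1-\varepsilon}$ for large $n$. \qed

\end{document}
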